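# $G_2$-graded groups beyond cubic norm structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Medts and Wiedemann proved that every cubic norm structure over a commutative associative ring coordinatizes a $G_2$-graded group. We extend this to commutative *alternative* base rings. We prove the converse, with no restriction on torsion, for groups with enough Weyl elements. For such groups the enlarged class of coordinates is therefore exactly the right one. Finally, we show that the adjoint identity $a^{\sharp\sharp}=N(a)a$ need only hold to leading order. This gives, in every characteristic, $G_2$-graded groups that come from no cubic norm structure, and $A_2$-graded groups over non-alternative rings.

## 1. Introduction

### Definitions

Number the roots of $\Phi=G_2$ in circular order as $\alpha_j$ ($j\in\mathbb Z/12$), short for odd $j$. The positive roots are $\alpha_1,\dots,\alpha_6$, and the simple reflections $s_1,s_6$ generate the Weyl group $W$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.

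As in [DW, Definition 1.5], a *$G_2$-graded group* is a group generated by nontrivial subgroups $U_\alpha$ ($\alpha\in\Phi$) such that:

* $[U_\alpha,U_\beta]\le\langle U_{m\alpha+n\beta}: m,n\in\mathbb Z_{>0}\rangle$ for $\alpha\ne\pm\beta$;
* each $\alpha$ has a *Weyl element*, that is, some $w\in U_{-\alpha}U_\alpha U_{-\alpha}$ with $U_\beta^w=U_{s_\alpha\beta}$ for all $\beta$;
* $U_{-\alpha}\cap\langle U_\beta:\beta\in\Pi\rangle=1$ for every positive system $\Pi\ni\alpha$.

Put $U_j=U_{\alpha_j}$ and $U_{[i,j]}=U_i\cdots U_j$. For $j-i\le5$ this is a subgroup with unique factorization. An element of $U_\alpha$ is *invertible* if it is the middle factor of a Weyl element.

Adapting a notion of Mühlherr and Weiss, we call the group *plump* if for every $\alpha$ and all $u_1,\dots,u_4\in U_\alpha$ there is $v\in U_\alpha$ with all $u_iv$ invertible.

Rings are unital. For a commutative alternative ring $R$, let $Z(R)$ be its centre and $A(R)$ the ideal generated by the associators. An *$R$-module* is an $R/A(R)$-module.

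A **cubic datum** $(R,J)$ consists of such a ring $R$, an $R$-module $J$, an element $e\in J$, and maps $T:J\times J\to Z(R)$, $N:J\to Z(R)$ and $\sharp:J\to J$. We require that $T$ and $a\times b=(a+b)^\sharp-a^\sharp-b^\sharp$ are symmetric and $R$-bilinear, and that

* (D1) $(ta)^\sharp=t^2a^\sharp$ and $N(ta)=t^3N(a)$;
* (D2) $N(a+b)=N(a)+T(a^\sharp,b)+T(a,b^\sharp)+N(b)$ and $T(a,a^\sharp)=3N(a)$;
* (D3) $e^\sharp=e$, $N(e)=1$ and $e\times a=T(a,e)e-a$.

The datum is **Jordan** if in addition

* (J1) $a^{\sharp\sharp}=N(a)a$;
* (J2) $a^\sharp\times(a\times b)=N(a)b+T(a^\sharp,b)a$;
* (J3) $a^\sharp\times b^\sharp+(a\times b)^\sharp=T(a^\sharp,b)b+T(a,b^\sharp)a$;
* (J4) $a\times(a^\sharp\times b)=N(a)b+T(a,b)a^\sharp$;
* (J5) $a\times((a\times c)\times b)+c\times(a^\sharp\times b)=T(a^\sharp,c)b+T(a,b)\,a\times c+T(c,b)a^\sharp$;
* (J6) $N(a^\sharp)=N(a)^2$;
* (J7) $N(a\times b)=T(a^\sharp,b)T(a,b^\sharp)-N(a)N(b)$.

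For associative $R$, Jordan data are exactly the cubic norm structures of [DW, Definition 2.4, Remark 2.6]. Call $a\in J$ a *unit* if $N(a)$ is a unit, and put $a^{-1}=N(a)^{-1}a^\sharp$.

Let $V_j=J$ for odd $j$ and $V_j=R$ for even $j$. The datum *coordinatizes* a $G_2$-graded group if there are isomorphisms $x_j:V_j\to U_j$ ($1\le j\le6$) with

$$
\begin{aligned}
&[x_6(t),x_2(u)]=x_4(tu),\quad [x_3(c),x_5(b)]=x_4(T(b,c)),\quad [x_3(c),x_1(a)]=x_2(T(a,c)),\\
&[x_5(b),x_1(a)]=x_4(T(a,b^\sharp))\,x_3(a\times b)\,x_2(T(a^\sharp,b)),\\
&[x_6(t),x_1(a)]=x_5(ta)\,x_4(t^2N(a))\,x_3(ta^\sharp)\,x_2(tN(a)).
\end{aligned}\tag{1}
$$

All other pairs commute. These are the relations of [DW, §7], with $x_3,x_4,x_5$ inverted.

### Previous results

De Medts and Wiedemann [DW, Theorem B] proved that every cubic norm structure coordinatizes a $G_2$-graded group. Smet [S] gives a related construction.

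Converses are known in the following settings.

* Tits and Weiss [TW] treat the case where every nontrivial root element is invertible.
* Mühlherr and Weiss [MW1, MW2] characterize a class of Tits hexagons by Jordan algebras over fields.
* Smet [S, Proposition 5.2.18] treats $G_2$-graded operator Kantor pairs without 3-torsion.

The recent paper [DS] concerns Lie algebras over fields, graded by the larger system $AG_2$.

For crystallographic types of rank at least 3, including $F_4$, coordinatization and existence are both known [W, V, DW]. For $A_2$, Faulkner constructed groups from alternative rings, and [W, Preface] leaves open whether other rings occur.

### New results

**Theorem 1.** *Every Jordan datum over a nonzero commutative alternative ring coordinatizes a $G_2$-graded group in which $x_i(p)$ ($i=1,6$) is invertible if and only if $p$ is a unit.*

**Theorem 2.** *Every plump $G_2$-graded group is coordinatized by a Jordan datum, with invertible elements corresponding to units. If the long root groups have no 3-torsion, the datum is a cubic norm structure.*

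In Theorem 2 we prove that each invertible element has a unit as its coordinate. Hence the commutator relations of plump $G_2$-graded groups are exactly the relations (1) of those Jordan data in which any four elements of $R$, or of $J$, can be simultaneously translated into units.

Call a cubic datum **Jordan to leading order** if the following exist:

* a subfield $k\subseteq Z(R)$ and exhaustive additive filtrations $0=R_{-1}\subset R_0=k\subseteq R_1\subseteq\cdots$ and $0=J_{-1}\subset J_0=ke\subseteq J_1\subseteq\cdots$;
* a cubic norm structure $(K,E)$ over a field, with anisotropic norm;
* additive maps $\ell_n:R_n\to K$ and $\ell_n:J_n\to E$ with kernels $R_{n-1}$ and $J_{n-1}$.

They must be compatible with the operations. If $p,q$ have degrees at most $m,n$, and $*$ is one of the four bilinear operations, then $p*q$ has degree at most $m+n$ and $\ell_{m+n}(p*q)=\ell_m(p)*\ell_n(q)$. For $a\in J_n$ we require $a^\sharp\in J_{2n}$, $N(a)\in R_{3n}$, $\ell_{2n}(a^\sharp)=\ell_n(a)^\sharp$ and $\ell_{3n}(N(a))=N(\ell_na)$.

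**Theorem 3.** *Every cubic datum that is Jordan to leading order coordinatizes a $G_2$-graded group.*

**Corollary 4.**

1. *There are plump $G_2$-graded groups coordinatized by no cubic norm structure.*
2. *In every characteristic there are $G_2$-graded groups coordinatized by no Jordan datum. Thus plumpness cannot be dropped from Theorem 2.*
3. *In every characteristic there are $A_2$-graded groups with non-alternative coordinate ring.*

We do not classify the non-plump groups.

## 2. The unipotent group

In a commutative ring the three cyclic associators sum to zero. So a commutative alternative ring satisfies $3(r,s,t)=0$. Linearizing the standard identity $(t^2,r,s)=2t(t,r,s)$ and cancelling 2 shows that $t\mapsto(t,r,s)$ is a derivation. Hence **cubes are central**. We also use Artin's theorem: two elements and their inverses generate an associative subring.

Let $(R,J)$ be a cubic datum. Then $a\times a=2a^\sharp$, and $T(a\times b,c)$ is symmetric, being the third difference of $N$. Let $H_1$ be the group of tuples $(t,b,z,c,u)=x_6(t)x_5(b)x_4(z)x_3(c)x_2(u)$ with product

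$$
(t,b,z,c,u)(t',b',z',c',u')=(t+t',\,b+b',\,z+z'+T(b',c)-t'u,\,c+c',\,u+u').\tag{2}
$$

For $a\in J$, fix $x_2(u)$ and $x_4(z)$ and send

$$
\begin{aligned}
x_6(t)&\mapsto(t,ta,t^2N(a),ta^\sharp,tN(a)),\\
x_5(b)&\mapsto(0,b,T(a,b^\sharp),a\times b,T(a^\sharp,b)),\qquad x_3(c)\mapsto(0,0,0,c,T(a,c)).
\end{aligned}
$$

These assignments are additive in $t$ because $T(a,a^\sharp)=3N(a)$, and in $b$ by the symmetry just noted. They preserve commutators because $T(a,a\times b)=2T(a^\sharp,b)$. By (D2) they define an action of $J$ on $H_1$. The group $U=U(R,J)=J\ltimes H_1$ has unique factorization $U_1\cdots U_6$ and is presented by its root groups and (1).

From now on $i\in\{1,6\}$. Put $H_6=U_{[1,5]}$, $g_1=x_1(e)$ and $g_6=x_6(1)$. Define

$$
\begin{aligned}
\sigma_1&:\ x_6(t)\mapsto x_2(t),\ \ x_2(u)\mapsto x_6(-u),\ \ x_5(b)\mapsto x_3(-b),\ \ x_3(c)\mapsto x_5(c),\ \ U_4\text{ fixed};\\
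\sigma_6&:\ x_5(b)\mapsto x_1(b),\ \ x_1(a)\mapsto x_5(-a),\ \ x_4(z)\mapsto x_2(z),\ \ x_2(u)\mapsto x_4(-u),\ \ U_3\text{ fixed}.
\end{aligned}
$$

Each $\sigma_i$ preserves the relations of $H_i$, so it is an automorphism of $H_i$.

**Lemma 5.** *Let $\rho_i$ be conjugation by $g_i$ followed by $\sigma_i$. Then $\rho_i^3=1$ on $H_i$.*

*Proof.* The group $H_1$ is generated by $U_2,U_3,U_4$ and their $\rho_1$-images, and $U_4$ is fixed. By (2) and (D3), both $\rho_1^2$ and $\rho_1^{-1}$ send

$$x_2(u)\mapsto(u,-ue,-u^2,ue,-u),\qquad x_3(c)\mapsto(0,-c,-T(e,c^\sharp),e\times c,-T(e,c)).$$

The group $H_6$ is generated by $U_3,U_4,U_5$ and their $\rho_6$-images, and $U_3$ is fixed. Both $\rho_6^2$ and $\rho_6^{-1}$ send $x_4(z)$ to $x_2(-z)x_4(-z)$. With $n=N(b)$, they send $x_5(b)$ respectively to

$$x_5(-b)x_4(n)x_3(-b^\sharp)x_2(-n)x_1(-b)\quad\text{and}\quad x_1(-b)x_2(-n)x_3(b^\sharp)x_4(n)x_5(-b).$$

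Both equal $x_1(-b)\,(0,-b,-2n,b^\sharp,-n)$. ∎

**Lemma 6.** *Let $R\neq0$. Suppose a group contains $U(R,J)$, a subgroup $\mathcal T$ normalizing each $U_j$, and elements $w_1,w_6$ normalizing $\mathcal T$. Suppose that $w_i$ acts on $H_i$ as $\sigma_i$, and that*

$$w_i^2\in\mathcal T,\qquad (w_1w_6)^6\in\mathcal T,\qquad w_i=g_i^{w_i}\,g_i\,g_i^{w_i}.$$

*Then the $\langle w_1,w_6\rangle$-conjugates of the $U_j$ are the root groups of a $G_2$-graded group coordinatized by $(R,J)$, and the $w_i$ are Weyl elements.*

*Proof.* The group $W$ acts on the set of these conjugates, with $U_j^{s_1}=U_{8-j}$ for $2\le j\le 6$ and $U_j^{s_6}=U_{6-j}$ for $1\le j\le5$. The stabilizers of $\alpha_1$ and $\alpha_6$ are generated by $s_6s_1s_6s_1s_6$ and $s_1s_6s_1s_6s_1$. These fix $U_1$ and $U_6$ respectively. So $U_1,\dots,U_6$ extends to a $W$-equivariant family $(U_\alpha)$. The commutator and Weyl element axioms follow by conjugation.

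It remains to exclude $1\ne g\in U_j\cap U$ for $7\le j\le12$. Note that $U$ centralizes $U_4$ and normalizes $U_2U_4$.

* For $j=8,9,11,12$, a conjugate of (1) shows that $g$ does not commute with $x_4(1)$.
* For $j=7$, the commutator $[x_2(1),g]\in U_{[3,6]}$ has a nontrivial $U_3$-component, so it is not in $U_2U_4$.
* For $j=10$, that commutator is a nontrivial element of $U_{12}\cap U$, which was already excluded. ∎

## 3. Coordinates in an arbitrary $G_2$-graded group

Let $G$ be any $G_2$-graded group, and put $H_1=U_{[2,6]}$ and $H_6=U_{[1,5]}$. Reading coordinates off Weyl elements is the method of [TW].

Let $w=yxy'$ be an $\alpha_6$-Weyl element. The group $U_0$ centralizes $U_1,U_2,U_3$. It changes neither $U_5$-components in $H_6$ nor $U_4$-components in $U_2U_4$. Therefore:

> (L) For $g\in U_1$ (respectively $U_2$), $g^w$ is the $U_5$-component (respectively the $U_4$-component) of $g^x$.

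Applying this also to $w^{-1}$ gives $g^{w^{-1}}=(g^w)^{-1}$. So $w^2$ inverts $U_1$ and $U_2$, and all root groups are abelian. In the same way:

> (S) If $w=yxy'$ is an $\alpha_1$-Weyl element and $g\in U_6$, then $g^w$ is the $U_2$-component of $g^x$.

Write $U_6=x_6(R)$ and $U_1=x_1(J)$ with additive groups $R,J$. Fix arbitrary Weyl elements $w_6,w_1$, and call their middle factors $x_6(1)$ and $x_1(e)$. Put

$$x_5(a)=x_1(-a)^{w_6},\quad x_2(t)=x_6(t)^{w_1},\quad x_4(t)=x_2(-t)^{w_6},\quad x_3(a)=x_5(-a)^{w_1}.$$

Then $w_6$ acts by the formulas for $\sigma_6$. Define $tu$ and $T$ by the first two relations in (1). They are biadditive, (2) holds, and $w_6$ gives the third relation. Define further operations by

$$
\begin{aligned}
{}[x_5(b),x_1(a)]&=x_4(P'(a,b))\,x_3(a\times b)\,x_2(P(a,b)),\\
[x_6(t),x_1(a)]&=x_5(ta)\,x_4(D(t,a))\,x_3(Q(t,a))\,x_2(C(t,a)).
\end{aligned}
$$

Put $a^\sharp=Q(1,a)$ and $N(a)=C(1,a)$. By (L), $1a=a$ and $1u=u$.

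### 3.1 Identities in the unipotent group

On the abelian group $H_1/U_4$, the element $x_1(a)$ acts by

$$(t,b,c,u)\mapsto\bigl(t,\ b+ta,\ c+a\times b+Q(t,a),\ u+T(a,c)+P(a,b)+C(t,a)\bigr).$$

This is an action by automorphisms. So $ta$ and $\times$ are biadditive, $P$ is additive in $b$, $Q$ and $C$ are additive in $t$, and

$$
\begin{aligned}
P(a+a',b)&=P(a,b)+P(a',b)+T(a',a\times b),\\
Q(t,a+a')&=Q(t,a)+Q(t,a')+a'\times ta,\\
C(t,a+a')&=C(t,a)+C(t,a')+P(a',ta)+T(a',Q(t,a)).
\end{aligned}\tag{3}
$$

Conjugating $[x_5(b),x_1(a)]$ by $w_6$ gives $P'(a,b)=P(b,a)$, $a\times b=b\times a$ and $P(-a,b)=P(a,b)$. Hence $T(a,a\times b)=2P(a,b)$ by (3).

The $x_1(a)$-conjugate of $x_6(t)$ commutes with those of $x_3(c)$ and $x_5(b)$. By (2) this means

$$T(ta,c)=tT(a,c),\qquad T(b,Q(t,a))=T(ta,a\times b)-tP(a,b)=tP(a,b).\tag{4}$$

Thus $P(a,b)=T(b,a^\sharp)$, and

$$C(t,a+a')=C(t,a)+C(t,a')+t\bigl(T(a,a'^\sharp)+T(a',a^\sharp)\bigr).\tag{5}$$

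In particular $C(t,-a)=-C(t,a)$. Also, (2) gives

$$D(t+s,a)=D(t,a)+D(s,a)+T(sa,Q(t,a))-sC(t,a).\tag{6}$$

Let $x_1(a)$ be invertible, with Weyl element $w$. By (S) for $w^{\pm1}$, we have $x_6(t)^w=x_2(C(t,a))$ and $x_2(C(s,a))^w=x_6(-s)$. As $w$ centralizes $U_4$, it follows that $tC(s,a)=sC(t,a)$.

Since $C(t,e)=t$, the ring $R$ is commutative with identity 1, and $N(e)=1$. Moreover

$$C(t,a)=tN(a),\qquad t(sN(a))=s(tN(a))\qquad(x_1(a)\text{ invertible}).\tag{7}$$

### 3.2 The two chosen Weyl elements

For an $\alpha$-Weyl element $w=yxy'$, put $v=wy^{-1}w^{-1}$ and $v'=wy'^{-1}w^{-1}$. These lie in $U_\alpha$, and

$$wxw^{-1}=vwv'.\tag{8}$$

Take $w=w_6$. Conjugating $x_4(1)$ by both sides of (8) gives $v'=x_6(-1)$. Conjugating $x_5(a)$ then gives

$$x_1(a)\bigl(0,a,T(a,a^\sharp)-N(a),\,a\times a-a^\sharp,\,D(1,a)\bigr)=x_1(a)\bigl(0,a,T(a,a^\sharp)-D(-1,a),\,a^\sharp,\,N(a)\bigr).$$

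So $a\times a=2a^\sharp$ and $D(\pm1,a)=N(a)$. Now (6) gives $T(a,a^\sharp)=3N(a)$.

The equality $D(1,a)=N(a)$ says that the $U_4$-component of $[x_6(1),x_1(a)]$ is the commutator of $x_6(1)$ with the $U_2$-component. Since $x_6(1)$ was an arbitrary invertible element,

$$D(t,a)=tC(t,a)\qquad(x_6(t)\text{ invertible}).\tag{9}$$

Take $w=w_1$. It acts on $H_1/U_4$ by $(t,b,c,u)\mapsto(-u,\psi c,-b,t)$ for some automorphism $\psi$ of $J$. Write $v'=x_1(-f)$.

Applying (8) to $(0,0,0,u)$ gives $Q(u,e)=uf$, so $f=e^\sharp$. Applying it to $(0,0,c,0)$, with $b=\psi c$, gives

$$(T(b,f),\,-e\times b,\,c,\,0)=(\lambda,\ b-\lambda f,\ -f\times b+Q(\lambda,-f),\ *)$$

for some $\lambda$. Thus $e\times b=T(b,f)f-b$. For $b=e$ this reads $2f=3f-e$, so $f=e$. This proves (D3) and $Q(u,e)=ue$.

Now (3) gives $Q(\lambda,-e)=\lambda e$, so the third coordinates give $c=b$. Hence $w_1$ acts by the formulas for $\sigma_1$. Applying it to $[x_3(c),x_5(b)]$ shows that $T$ is symmetric.

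The $U_5$-component of $[x_6(1),x_1(a)]$ and the relation $[x_6(t),x_2(1)]=x_4(t)$ now show that $w_i^2$ centralizes $U_i$. In particular, $w_6^2$ gives $Q(t,-a)=Q(t,a)$.

In both cases we found $y'=x^w$. The Weyl elements were arbitrary, so this applies also to $w^{-1}$. Therefore **every Weyl element has $y=y'=x^w$**. This $y$ is invertible, because $w=x\,y\,y^w$.

### 3.3 Other Weyl elements

Let $w=y\,x_1(a)\,y$ be a Weyl element, and write $y=x_1(f)^{w_1}$. Then $x_1(f)$ is invertible. With $u=tN(a)$ we have $x_6(t)^{x_1(a)}=x_2(u)^{y^{-1}}$. Comparing coordinates gives

$$t=C(u,f),\qquad ta=Q(u,f),\qquad Q(t,a)=uf.\tag{10}$$

Also $x_5(b)^{x_1(a)y}=x_5(b)^{y^{-1}w}\in U_2U_3$. The vanishing of its $U_5$-component says

$$f\times(a\times b)=b+Q(T(a^\sharp,b),f).\tag{11}$$

Let $w=y\,x_6(t)\,y$ be a Weyl element, and write $y=x_6(s)^{w_6}$. Then $x_6(s)$ is invertible. The equality $x_2(u)^{x_6(t)}=x_4(-tu)^{y^{-1}}$ gives $s(tu)=u$, so $st=1$.

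By (L), the element $h=ww_6^{-1}$ centralizes $U_3$ and sends

$$x_1(a)\mapsto x_1(ta),\qquad x_2(u)\mapsto x_2(tu),\qquad x_4(tu)\mapsto x_4(u).$$

If $x_6(r')^h=x_6(r)$, it follows that $r'u=t(r(tu))$, and so $r'=t(rt)$. Taking $r=1$, and conjugating $[x_6(r'),x_1(a)]$ by $h$, we obtain

$$t^2u=t(tu),\qquad Q(r,ta)=Q(t(rt),a),\qquad N(ta)=tC(t^2,a).\tag{12}$$

Moreover $x_1(te)=x_1(e)^h$ is invertible.

**Lemma 7.** *Let a cubic datum coordinatize $G$, and let $w_i$ be any Weyl elements with middle factors $g_i$. Then $w_i$ acts on $H_i$ as $\sigma_i$, and $w_i^2$ centralizes $U_i$. If $x_i(p)$ is invertible, then $p$ is a unit and the corresponding Weyl element is $y\,x_i(p)\,y$ with $y=x_i(p^{-1})^{w_i}$.*

*Proof.* Build the coordinates above from the given $x_1,x_6$. In both systems, $x_5(a)$, $x_2(t)$ and $x_4(t)$ are components of $[x_6(1),x_1(a)]$, $[x_6(t),x_1(e)]$ and $[x_6(1),x_2(t)]$. In both, $x_3$ is determined by the commutators with $x_1(e)$, since $b=T(b,e)e-e\times b$. So the systems agree, and §§3.2–3.3 apply. ∎

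## 4. Proof of Theorem 2

Assume that $G$ is plump. Call $t\in R$ or $a\in J$ invertible if $x_6(t)$ or $x_1(a)$ is.

**Density.** *A map from $R$ or $J$ to an abelian group is zero if its third differences vanish and it vanishes on invertible elements.*

Indeed, given $p$, choose $v_1,v_2,v_3$ successively so that $p+\sum_{l\in S}v_l$ is invertible for every nonempty $S\subseteq\{1,2,3\}$. This imposes 1, 2 and 4 conditions. The third difference at $p$ then shows that the value at $p$ is zero.

**Step 1: the ring.** Density extends the first two identities of (12) to all $t$. So $R$ is alternative. By (5), the map $a\mapsto C(t,a)-tN(a)$ is additive, so it vanishes by (7). Then (6) and (9) give $D(t,a)=t^2N(a)$ for all $t$.

**Step 2: $J$ is a module.** Let $t$ be invertible. Apply (10) to $te$, which has norm $t^3$:

$$(rt^3)f=Q(r,te)=Q(t^2r,e)=(t^2r)e\qquad(r\in R).$$

Thus $qf=(qt^{-1})e$ for all $q$, and $f=t^{-1}e$. Inversion permutes the invertible elements, so density gives $q(re)=(qr)e$ for all $q,r$.

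By (3), $a'\times ta=a\times ta'$. Hence $(re)\times(se)=e\times(rs)e=2(rs)e$. The equality $(q(re))\times(se)=(re)\times(q(se))$ now gives $2(r,q,s)e=0$. Associators are killed by 3, so they annihilate $e$.

For any $a$,

$$e\times s(ta)=t(se)\times a=e\times(st)a.$$

By (D3) and (4), it follows that $(st)a-s(ta)=(s,t,T(a,e))\,e=0$.

**Step 3: $(R,J)$ is a cubic datum.** For invertible $a$, (10) now gives $Q(t,a)=ta^\sharp$. By density this holds for all $a$. So $\times$ is $R$-bilinear by (3), and $(ta)^\sharp=t^2a^\sharp$ by Step 1.

The values of $T$ are central by (4) and Step 2. Those of $N$ are central by (5) and (7), since every element of $J$ is a difference of invertible ones. Finally, $N(ta)-t^3N(a)$ is additive in $t$, so it vanishes by (12). Thus $(R,J)$ is a cubic datum and (1) holds. By Lemma 7, invertible elements are units.

**Step 4: the datum is Jordan.** For invertible $a$, (10) gives

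$$N(a)N(f)=1,\qquad a=N(a)f^\sharp,\qquad a^\sharp=N(a)f.$$

These imply (J1) and (J6) for $a$. Equation (11) is (J2) for $a$, and (J2) for $f$ is (J4) for $a$.

Choose $\lambda_0=0,\lambda_1,\lambda_2,\lambda_3\in R$ with invertible differences. By Vandermonde, a polynomial over $J$ of degree $d\le3$ that vanishes at $d+1$ of these points is zero. Given any $a$, choose $u$ with all four $u+\lambda_la$ invertible. Let $F_n$ denote the left side of (J$n$) minus its right side.

For $n=2,4$, the polynomial $F_n(u+\lambda a,b)$ has degree at most 3 in $\lambda$ and four such roots. Its leading coefficient $F_n(a,b)$ therefore vanishes. The linear coefficient of $F_4(a+\lambda c,b)$ then gives (J5).

By (J2),

$$F_1(u+\lambda a)=F_1(u)+\lambda^2F_3(u,a)+\lambda^4F_1(a).$$

So $F_3(u,a)+\lambda^2F_1(a)$ vanishes at $\lambda_1,\lambda_2,\lambda_3$, which proves (J1). The same expansion, with arbitrary $u$ and $\lambda=1$, proves (J3).

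By (J1)–(J3),

$$F_6(u+\lambda a)=F_6(u)+\lambda^3F_7(u,a)+\lambda^6F_6(a),$$

and the coefficients are central. Hence $(\lambda_1^3-\lambda_2^3)F_6(a)=0$. Also $3F_6(a)=T(a^\sharp,a^{\sharp\sharp})-3N(a)^2=0$. So $(\lambda_1-\lambda_2)^3F_6(a)=0$. This proves (J6), and the expansion then gives (J7).

If $R$ has no 3-torsion, it is associative. ∎

## 5. Proof of Theorem 1

In the spirit of Weil's birational group laws, we construct the group from its action on the big cell. For a Jordan datum, define partial bijections of $U(R,J)$ by

$$\tau_i:\ x_i(p)h\mapsto x_i(-p^{-1})\,h^{\sigma_i}\qquad(p\text{ a unit},\ h\in H_i).$$

Maps act on the right, and $U$ acts on itself by right translation. We first prove two statements for every Jordan datum.

* **(I)** $(\tau_1\tau_6)^3=(\tau_6\tau_1)^3$ and $\tau_i=g_i^{\tau_i}g_ig_i^{\tau_i}$, wherever both sides are defined.
* **(II)** For a unit $p$, put $y=x_i(p^{-1})^{\sigma_i}\in\operatorname{Aut}(H_i)$. Then $y\,x_i(p)\,y$ maps $U_\beta$ into $U_{s_i\beta}$ for every root $\beta$ of $H_i$.

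Both are systems of equations preserved by homomorphisms of data. They therefore hold for a datum that has jointly injective homomorphisms to data satisfying them. They also descend along surjections that *reflect units*, meaning that every preimage of a unit is a unit. They are trivial for the zero datum.

**Step 1: associative $R$.** We use the following facts from [DW, §7 and Appendix B].

The datum coordinatizes a $G_2$-graded group of automorphisms of a $\Phi$-graded Lie algebra $L$. With respect to the grading, $U$ and $U_{[7,12]}$ are block unitriangular in opposite directions. Every $x_i(p)$ with $p$ a unit is the middle factor of a Weyl element $w_i(p)$ that permutes the root spaces according to $s_i$.

For short roots, these Weyl elements are conjugates of the reflections attached there to elements of invertible norm. For long roots, conjugate their reflection $\varphi_\leftrightarrow$ by the automorphisms scaling $L_\alpha$ by $\chi(\alpha)$, where $\chi\in\operatorname{Hom}(\mathbb Z\Phi,R^\times)$.

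Lemma 7 now gives (II). Let $\mathcal T$ consist of the elements preserving every root space and normalizing every root group. Put $B^-=\mathcal TU_{[7,12]}$, so that $B^-\cap U=1$. Let $w_i$ be the chosen Weyl element for $g_i$. By Lemma 7,

$$x_i(p)w_i=y^{-1}\,w_i(p)w_i\,x_i(-p^{-1})\in B^-x_i(-p^{-1}).$$

So $B^-\xi w_i=B^-(\xi\tau_i)$ whenever $\xi\tau_i$ is defined. This gives the second identity of (I).

The formulas for $\sigma_i$ show that $n=w_6w_1w_6w_1w_6$ centralizes $U_1$. So $nw_1n^{-1}$ is a Weyl element with middle factor $g_1$. By the last assertion of Lemma 7 it equals $w_1$. This is the braid relation, and it gives the first identity of (I).

**Step 2: mixed data.** We use the characteristic 3 symmetry between long and short roots. Let $3R=0$ and $k=Z(R)$. Cubing is a ring homomorphism $R\to k$. There are two Jordan data with $T=0$ and $e=1$:

* the cubic norm structure $(k,R)$, with $a^\sharp=a^2$ and $N(a)=a^3$;
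* the *mixed datum* $\mathbb M(R)=(R,k)$, with $t\cdot\lambda=t^3\lambda$, $\lambda^\sharp=\lambda^2$ and $N(\lambda)=\lambda$.

The axioms follow from Artin's theorem. For (J5) in the first datum, linearize $a(a^2b)=a^3b$.

In the group of $(k,R)$, put

$$x'_1=x_6,\qquad x'_6=x_1,\qquad x'_j(p)=x_{7-j}(-p)\quad(2\le j\le5).$$

The nontrivial relations become

$$[x_6'(t),x_2'(u)]=x_4'(tu),\qquad [x_5'(\mu),x_1'(\lambda)]=x_3'(2\lambda\mu),$$
$$[x_6'(t),x_1'(\lambda)]=x_5'(t^3\lambda)\,x_4'(t^2\lambda)\,x_3'(t^3\lambda^2)\,x_2'(t\lambda).$$

These are the relations (1) for $\mathbb M(R)$. So $U_j'=U_{7-j}$ is a $G_2$-grading coordinatized by $\mathbb M(R)$, with the same Weyl elements and the same $B^-$. The argument of Step 1 gives (I) and (II) for $\mathbb M(R)$.

**Step 3: data with $A(R)\cap I=0$.** Here $I$ is the additive span of $T(J,J)$. It is an ideal of $R$, is contained in $Z(R)$, and contains $3$.

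By (D1), (D2) and (J6), the maps $t\mapsto t+I$ and $a\mapsto N(a)+I$ form a homomorphism $(R,J)\to\mathbb M(R/I)$. If $A(R)\cap I=0$, this homomorphism and $(R,J)\to(R/A(R),J)$ are jointly injective. So (I) and (II) hold.

**Step 4: arbitrary Jordan data.** Put $k=Z(R)$. Let $F\to R$ be a surjection from a free commutative alternative $k$-algebra on a set $X$. Since $F/A(F)=k[X]$ is a free $k$-module, $A(F)\cap IF=IA(F)$. Hence

$$\tilde R:=F/IA(F)\cong k[X]\times_{(k/I)[X]}F/IF.$$

For $z\in A(R)$ we have $zT(a,b)=T(za,b)=0$. So $\tilde R$ maps onto $R$.

Consider the scalar extension $J[X]$ of the cubic norm structure $(k,J)$. Its trace takes values in $I[X]$. Its norm takes values in $k'=k[x^3:x\in X]+I[X]$.

Cubes are central in $F/IF$, so $k'$ embeds in $Z(\tilde R)$ by $\iota(p)=(p,\ p\bmod I)$. If $t\in\tilde R$ has image $p\in k[X]$, then

$$\iota(p^3)=t^3,\qquad \iota(pq)=t\,\iota(q)\quad(q\in I[X]).$$

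The first equality holds because cubing is a homomorphism from $F/IF$ to an associative ring. Composing $N$ and $T$ with $\iota$ therefore makes $(\tilde R,J[X])$ a Jordan datum.

This datum maps homomorphically onto $(R,J)$. By polarization it suffices to check this on monomials, where it is homogeneity. Its associator ideal and its trace ideal lie in the kernels of the two projections of the fibre product, so they meet trivially.

Localize at the central elements of $\tilde R$ that map to units of $R$. The two ideals still meet trivially. The surjection onto $(R,J)$ now reflects units, because cubes and norms are central. Step 3 gives (I) and (II) for $(R,J)$.

**Step 5: the group, in the local case.** Suppose that $(R,J)$ has a unit-reflecting surjection onto a datum $(K,J_K)$ over an infinite field.

Identify $U(K,J_K)$ with the vector space $K^3\times J_K^3$. A *polynomial function* on it is a function that is polynomial, of bounded degree, on finite-dimensional subspaces. Call a subset of $U(R,J)$ *large* if it contains the preimage of $\{f\ne0\}$ for some nonzero polynomial function $f$. Finite intersections of large sets are large and nonempty.

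Let $\mathcal T=\operatorname{Hom}(\mathbb Z\Phi,\{\pm1\})$ act on $U$ by $x_j(p)\mapsto x_j(\chi(\alpha_j)p)$. Translations, elements of $\mathcal T$ and the maps $\tau_i^{\pm1}$ are bijections between large sets. They induce birational maps over $K$, so they pull large sets back to large sets.

Identify two composites of these maps if they agree on a large set. This gives a group into which $U$ embeds.

By its definition, $\tau_i$ conjugates $H_i$ by $\sigma_i$, normalizes $\mathcal T$, and has its square in $\mathcal T$. Together with (I), these are the hypotheses of Lemma 6.

**Step 6: the group, in general.** Extend scalars to $(R[Y],J[Y])$. This is a Jordan datum: it is a cubic norm structure over $Z(R)[Y]$, and the defects of (D1) are biadditive and vanish on monomials.

For each maximal ideal $\mathfrak M\supseteq A(R)$, localize at the central elements outside $\mathfrak M[Y]$. Since cubes are central, the result satisfies the assumption of Step 5 with $K=(R/\mathfrak M)(Y)$.

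The maps from $(R,J)$ to these localizations are jointly injective. Indeed, suppose $p$ dies in all of them. Its annihilator $\mathfrak a\subseteq Z(R)$ then lies in no $\mathfrak M$. So $1-z\in\mathfrak aR$ for some $z\in A(R)$. Since $z^3=N(ze)=0$, the element $1-z$ is a unit that kills $p$. Hence $p=0$.

Apply Lemma 6 in the product of the groups from Step 5. This gives a $G_2$-graded group coordinatized by $(R,J)$.

**Step 7: invertible elements.** By Lemma 7, invertible elements have unit coordinates. Conversely, let $p$ be a unit. Put $y=x_i(p^{-1})^{w_i}$ and $h=y\,x_i(p)\,y\,w_i^{-1}$. We show that $h$ normalizes every root group.

By (II) for $\pm p$, it normalizes the root groups in $H_i$. It also commutes with a Weyl element of a root orthogonal to $\alpha_i$. So it normalizes $U_\beta$ for all $\beta\ne\pm\alpha_i$.

Let $\alpha_j=\pm\alpha_i$. If $\alpha_j$ is long, then $U_j=[U_{j-2},U_{j+2}]$ is normalized.

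If $\alpha_j$ is short, use the following consequences of (1) and (D3). The group $U_5$ consists of components of commutators in $[U_6,U_1]$. The group $U_3$ is generated by components of commutators in $[U_6,U_1]$ and $[U_5,U_1]$. Transporting these facts by $W$ gives

$$U_j^{h^{\pm1}}\subseteq U_{[j-3,j]}\cap U_{[j,j+3]}\cap U_{[j-1,j+2]}=U_j.$$

So $y\,x_i(p)\,y$ is a Weyl element. ∎

## 6. Proof of Theorem 3

Soulé [So] described Chevalley groups over $k[t]$ as amalgams over a sector. We deform that amalgam and show that it does not collapse. We use the following theorem.

> **Developability** [BH, II.12.28, with the link condition II.5.6]. Take a simple complex of groups over a simply connected Euclidean simplicial 2-complex with finitely many shapes. Suppose that no vertex link of a local development contains an embedded circle of length less than $2\pi$. Then all local groups embed in their direct limit.

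**Step 1: parabolic groups.** Let $\mathcal T=\operatorname{Hom}(\mathbb Z\Phi,k^\times)$ act on $U=U(R,J)$ by scaling coordinates. The subdatum $(k,ke)$ coordinatizes the Chevalley group $G_2(k)$, which has torus $\mathcal T$. Let $w_i$ be its Weyl elements for $g_i$, and let $L_i=\langle\mathcal T,x_i(k),w_i\rangle$. Here $x_1(k)$ means $x_1(ke)$.

The group $L_i$ is presented by $\mathcal Tx_i(k)$ and $w_i$, subject to three relations: the action of $w_i$ on $\mathcal T$, the value of $w_i^2\in\mathcal T$, and $(g_iw_i)^3=1$. Indeed, $\mathcal T$ is transitive on $x_i(k^\times)$, so these relations reduce every word to Bruhat normal form.

The automorphism $\sigma_i$ satisfies the first two relations by its definition and the third by Lemma 5. So $L_i$ acts on $H_i$, with $w_i$ acting as $\sigma_i$. By Lemma 7, this extends the action inside $G_2(k)$.

**Step 2: the complex of groups.** View the roots as linear forms on the plane. Triangulate the sector $\mathfrak S=\{\alpha_1\ge0,\ \alpha_6\ge0\}$ by the lines $\alpha=n$, for $\alpha\in\Phi$ and $n\in\mathbb Z$. For $v\in\mathfrak S$ put

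$$U(v)=\prod_{j=1}^6x_j\bigl((V_j)_{\lfloor\alpha_j(v)\rfloor}\bigr).$$

This is a subgroup, by (1) and the degree bounds. Define

$$\Gamma_v=\begin{cases}\mathcal T\ltimes U(v)&v\text{ interior},\\ L_i\ltimes(U(v)\cap H_i)&v\ne0,\ \alpha_i(v)=0,\\ G_2(k)&v=0.\end{cases}$$

In the second case, $U(v)\cap H_i$ is $L_i$-invariant because $s_iv=v$.

The group $\Gamma_v$ depends only on the open cell containing $v$. The group of a cell is naturally included in the groups of its faces. So we have a simple complex of groups.

**Step 3: the links.** At $v=0$ the link is the generalized hexagon of $G_2(k)$, with edges of length $\pi/6$. It satisfies the link condition.

Let $v\ne0$ be a vertex, and let $\Sigma$ be the full circle of directions at $v$. For $\xi\in\Sigma$, define $U(v,\xi)=U(v+\varepsilon\xi)$ by the formula above, with $\varepsilon>0$ small. Put

$$\Lambda_v=(U(v)\times\Sigma)/\!\sim,\qquad (u,\xi)\sim(u',\xi)\iff u^{-1}u'\in U(v,\xi).$$

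For interior $v$, this is the link by definition.

It is also the link when $\alpha_i(v)=0$. If $\alpha_i(\xi)=0$, then $U(v)$ is transitive on $\Gamma_v/\Gamma_{v+\varepsilon\xi}$, with stabilizer $U(v,\xi)$. If $\alpha_i(\xi)>0$, the Bruhat decomposition of $L_i$ gives exactly two orbits. They are represented by $1$ and $w_i$, with stabilizers $U(v,\xi)$ and $U(v,s_i\xi)$. So the identification sends $(u,\xi)$ to itself if $\alpha_i(\xi)\ge0$, and to $(uw_i,s_i\xi)$ otherwise.

Define $\pi:U(v)\to U(K,E)$ by

$$\pi(x_j(p))=\begin{cases}x_j(\ell_{\alpha_j(v)}\,p)&\alpha_j(v)\in\mathbb Z,\\1&\text{otherwise.}\end{cases}$$

This respects the relation (1) for any two roots $\alpha,\beta$. If $\alpha(v)$ and $\beta(v)$ are integers, that is the compatibility of $\ell$ with the operations. Otherwise the term at $\gamma=m\alpha+n\beta$ has degree at most $m\lfloor\alpha(v)\rfloor+n\lfloor\beta(v)\rfloor<\gamma(v)$, so both sides map to 1.

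Let $U_\xi\le U(K,E)$ be the product of the root groups with $\alpha_j(\xi)\ge0$. The condition on the kernels of the $\ell_n$ gives $U(v,\xi)=\pi^{-1}(U_\xi)$. So $\pi$ embeds $\Lambda_v$, preserving lengths, in

$$\Delta=(U(K,E)\times\Sigma)/\!\sim,\qquad (u,\xi)\sim(u',\xi)\iff u^{-1}u'\in U_\xi.$$

The norm of $E$ is anisotropic, so $\Delta$ is the Moufang hexagon of the hexagonal system $(K,E)$ [TW, (16.8), Chapters 7, 8 and 32]. Its embedded circles have length at least $2\pi$. The link condition follows.

**Step 4: conclusion.** All $\Gamma_v$ embed in the direct limit $\Gamma$.

For $g\in\mathcal TU$, the set $\{v\in\mathfrak S:g\in\mathcal TU(v)\}$ is a nonempty convex subcomplex. So $g$ has a well-defined image in $\Gamma$. Every finite subset of $\mathcal TU$ lies in a single $\mathcal TU(v)$. Hence $\mathcal TU\to\Gamma$ is an injective homomorphism.

Each element of $H_i$ lies in $\Gamma_v$ for $v$ far out on the wall $\alpha_i=0$. So $w_i$ acts on $H_i$ as $\sigma_i$ in $\Gamma$. The remaining hypotheses of Lemma 6 hold in $G_2(k)$. ∎

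## 7. Proof of Corollary 4

Suppose that $(R,J)$ and $(R',J')$ coordinatize the same group, with $R$ associative. Write $x_j(p)=x_j'(\varphi_jp)$. By (1),

$$\varphi_4(tu)=\varphi_6(t)\varphi_2(u),\qquad\varphi_5(ta)=\varphi_6(t)\varphi_1(a),\qquad\varphi_2(N(a))=\varphi_6(1)N'(\varphi_1a).$$

Let $\varphi_6(t_0)=1$, and let $m_t$ denote multiplication by $t$. The multiplication operators of $R'$ are the maps $\varphi_4m_tm_{t_0}^{-1}\varphi_4^{-1}$. These are closed under composition, so $R'$ is associative. This is Albert's isotopy argument.

The displayed equations now show that $\theta=\varphi_6(1)^{-1}\varphi_6$ is a ring isomorphism, that $\varphi_1$ is $\theta$-semilinear, and that $N'\circ\varphi_1$ is a unit multiple of $\theta\circ N$.

**Part 1.** We use an example going back to Kaplansky. Over an infinite field of characteristic 3, let $R$ be the commutative algebra with basis $1,x,y,z,u,v,w$ and

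$$xy=u,\qquad yz=v,\qquad xv=w,\qquad uz=-w.$$

All other products of basis elements different from 1 are zero. The only nonzero associators of basis elements are the permutations of $(x,y,z)=w$, and they alternate. So $R$ is alternative and not associative.

Both $R$ and $Z(R)$ are local with infinite residue field. Theorem 1, applied to $\mathbb M(R)$, therefore gives a plump group. By the isotopy argument, no datum over an associative ring coordinatizes it.

**Part 2.** Let $k$ be a prime field and $E/k$ a separable cubic field extension. Let $N_E$, $\#$ and $T$ be its norm, adjoint and trace form, extended to $E[t]$. Choose $0\ne c\in E$ of trace zero, and put $\lambda(a)=T(c,a)$. Set

$$R=k[t],\qquad J=k+tE[t],\qquad N(a)=N_E(a)+t^{-1}\lambda(a)^3,\qquad a^\sharp=a^\#+3t^{-1}\lambda(a)^2c.$$

Since $\lambda(1)=0$, we have $\lambda(J)\subseteq tk[t]$. So these maps are well defined, and with $T$ and $e=1$ they satisfy (D1)–(D3).

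Filter by degree in $t$. The added terms have lower order, so the datum is Jordan to leading order, with leading terms in $(k,E)$. Theorem 3 gives a $G_2$-graded group.

Suppose that a Jordan datum also coordinatizes this group. Then $N$ is similar to the norm $N'$ of a cubic norm structure of rank 3. Work over an algebraic closure $\Omega$ of $k(t)$.

Choose $a\ne0$ with $N'(a)=0$. By (J1) and (J6), either $a$ or its adjoint is a nonzero vector with zero norm and zero adjoint. This is a singular zero of $N'$. Hence $N$ has a singular zero $b\ne0$. As $T$ is nondegenerate, $b^\sharp=0$ and $N(b)=0$.

* If $\lambda(b)=0$, then $b^\#=0$. So $b$ has exactly one nonzero coordinate in $E\otimes\Omega\cong\Omega^3$. All coordinates of $c$ are nonzero, so $\lambda(b)\ne0$, a contradiction.
* Otherwise scale so that $\lambda(b)=1$. Then $b^\#=-3t^{-1}c$ and $N_E(b)=-t^{-1}$. The identity $N_E(b^\#)=N_E(b)^2$ gives $t=-27N_E(c)\in k$, a contradiction.

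**Part 3.** On the vector space $R=k[t]$, keep the identity 1 and define $t^m*t^n=t^{m+n}+1$ for $m,n\ge1$. Then

$$(t*t)*t^2-t*(t*t^2)=t^2-t,$$

so $R$ is not alternative. Its leading coefficients multiply as in $k$.

Number the roots of $A_2$ modulo 6. Let $U=U_1U_2U_3$, with $U_2$ central and $[x_3(r),x_1(s)]=x_2(r*s)$. The two Levi subgroups of $\mathrm{PGL}_3(k)$ act $k$-linearly on $U_2U_3$ and $U_1U_2$, each isomorphic to $R\otimes_kk^2$. This replaces Step 1 of §6.

Steps 2–4 apply unchanged to the $A_2$-sector, with $\mathrm{PGL}_3(k)$ at the origin. Here $\Delta$ is the incidence graph of the projective plane over $k$, with edges of length $\pi/3$.

In place of Lemma 6, note that $W(A_2)$ is simply transitive on the roots. So $U_1,U_2,U_3$ extend to an equivariant family, and the first two axioms follow by conjugation.

For the third axiom, $U$ centralizes $U_2$, while no nontrivial element of $U_4$ or $U_6$ does. A nontrivial element of $U_5\cap U$ would have a nontrivial commutator with $x_1(1)$, lying in $U_6\cap U$. So the group is $A_2$-graded, with coordinate ring $(R,*)$. ∎
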